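# Subquadratic kernels for Maximum Minimal Vertex Cover and Maximum Leaf Out-Branching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maximum Minimal Vertex Cover asks whether a graph has a minimal vertex cover of size at least $k$. It has an elementary kernel with $O(k^2)$ vertices, and Boria et al. [Discret. Appl. Math., 2015] asked whether this can be improved. Araújo et al. [Algorithmica, 2022] showed that the exponent cannot be lowered within the class of lop-kernels unless $\mathsf{P}=\mathsf{NP}$, and the question for unrestricted kernels remained open. We answer it positively. Our first result is a randomized kernel with $O(k\log^2k)$ vertices, whose exponent is optimal, together with a deterministic kernel with $k^{3/2}\log^{O(1)}k$ vertices. One step of the proofs resembles the way crowns are handled in the enumeration kernel of Bougeret et al. [arXiv, 2025]: a small signature is fixed, and the rest of the solution is propagated from it. Our second result is a deterministic kernel with $k^{3/2}\log^{O(1)}k$ vertices for Rooted Maximum Leaf Out-Branching, which improves the quadratic bound of Daligault and Thomassé [IWPEC, 2009].

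## 1 Introduction

A *kernel* is a polynomial-time algorithm that replaces an instance of a parameterized problem by an equivalent one whose size depends only on the parameter $k$; see [12] for background. For graph problems, size may be measured in bits or in vertices, and the two measures can behave differently. Vertex Cover needs $k^{2-o(1)}$ bits unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$ [10], yet crown decompositions give it a kernel with $O(k)$ vertices [1].

A crown is an independent set whose neighborhood, the head, is matched into it. Bougeret, Gomes, dos Santos, and Sau [7] recently showed how to list, with polynomial delay, the solutions that a crown reduction discards. Their algorithm rests on two observations. First, a solution can be described by a small *signature*, whose consequences are then propagated through the crown. Second, once the budget is tight, a solution takes exactly one endpoint of each matching edge, so the other edges act as implications between binary choices. Similar features appear in our kernels, which compress problems for which no crown reduction is available.

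The main example is the max-min version of Vertex Cover. Fernau [11] observed that it has a kernel with $O(k^2)$ vertices. Boria, Della Croce, and Paschos [6] proved that it cannot be approximated within $n^{1/2-\varepsilon}$ unless $\mathsf{P}=\mathsf{NP}$, and asked for a subquadratic kernel. This question led Araújo, Bougeret, Campos, and Sau [2] to define *lop-kernels*, which are required to preserve large optimal solutions and which include most known kernels. They ruled out lop-kernels with $O(k^{2-\varepsilon})$ vertices unless $\mathsf{P}=\mathsf{NP}$. They also gave subquadratic kernels on several hereditary classes, and considered it plausible that none exists on general graphs.

A quadratic bound has also persisted for spanning out-trees with many leaves. With a prescribed root, the problem was given a cubic kernel in [4] and a quadratic one by Daligault and Thomassé [9]. Linear kernels are known for acyclic digraphs [8] and for digraphs whose underlying graph excludes a minor [5]. To our knowledge, the bound of [9] has not been improved for general digraphs.

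The work closest to ours in method is that of Sheng and Xiao [17]. They obtained a randomized kernel with a near-linear number of elements for $d$-Hitting Set, and a deterministic one with a subquadratic number for $d=3$. They encode a solution by hashing and then reduce back to the original problem, allowing the parameter to grow. We follow the same overall plan. Their theorems do not apply to our problems, which involve domination, maximality, and reachability instead of sets of bounded size.

**Our contributions.** We first consider the following problem.

> **Maximum Minimal Vertex Cover** (MMVC)
> **Instance:** A graph $G$ and an integer $k$.
> **Question:** Does $G$ have an inclusion-wise minimal vertex cover of size at least $k$?

Throughout, $\tilde O(\cdot)$ hides factors polylogarithmic in $k$.

**Theorem 1.** *MMVC admits a randomized kernel with $O(k\log^2k)$ vertices and a deterministic kernel with $\tilde O(k^{3/2})$ vertices.*

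The first exponent is optimal unless $\mathsf{NP}=\mathsf{RP}$ (Proposition 12). There is no conflict with [2], because our kernels preserve the answer but not the approximate value of the optimum.

Intuitively, an instance consists of fewer than $k$ head vertices and an independent set of up to $k^2$ further vertices. The signature of a solution is the set of head vertices that it avoids. The signature determines the solution, so the independent set is needed only to evaluate it. The randomized kernel does this after merging the independent set into few *cells*. The deterministic kernel splits it into *pages*, and lets a solution load the pages it needs through a matching. In both cases we obtain a formula with few variables. We turn it into a graph by a reduction that resembles the second observation of [7] in reverse.

The pages also apply to our second problem. An *out-branching* rooted at $r$ is a spanning tree whose arcs are directed away from $r$, and its *leaves* are its vertices of out-degree zero.

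> **Rooted Maximum Leaf Out-Branching** (RMLO)
> **Instance:** A digraph $D$, a vertex $r$, and an integer $k$.
> **Question:** Does $D$ have an out-branching rooted at $r$ with at least $k$ leaves?

**Theorem 2.** *RMLO admits a deterministic kernel with $\tilde O(k^{3/2})$ vertices.*

This breaks the quadratic bound, but it does not decide whether RMLO has a linear kernel.

**Organization.** Section 2 collects the definitions and the external tools. We prove Theorem 1 in Section 3 and Theorem 2 in Section 4. Section 5 lists some open questions.

## 2 Preliminaries

Graphs are simple and logarithms are in base two. For a vertex set $I$, we write $N(I)$ for the set of vertices outside $I$ that have a neighbor in $I$. We assume $k\ge2$, since otherwise both problems are easy.

**Definition 3.** A *kernel with $f(k)$ vertices* is a polynomial-time algorithm that maps an instance with parameter $k$ to an equivalent instance of the same problem with at most $f(k)$ vertices. A *randomized* kernel always maps no-instances to no-instances, and maps each yes-instance to a yes-instance with probability at least $3/4$.

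In our kernels, the new parameter is at most the new number of vertices.

All formulas are in conjunctive normal form. The *order* of a formula is its number of variables plus its number of clauses. The lengths of the clauses are not counted. A *system* is a pair $(\varphi,\Gamma)$, where $\varphi$ is a formula and $\Gamma$ is a set of clauses, each with two literals on distinct variables. It is *satisfiable* if $\varphi\wedge\Gamma$ is. Its order is the total number of variables plus the number of clauses of $\varphi$, so the clauses of $\Gamma$ are free.

The condition that a circuit with $g$ gates of fan-in two accepts can be expressed with $O(g)$ additional variables and clauses [19]. Comparing the number of ones among $n$ bits with a threshold takes $O(n)$ gates, using a tree of adders.

A *record* is a string of $O(\log k)$ bits. A *list* is an array of records of fixed length, some of which may be marked as blank. Any test on a constant number of records that we use has a circuit of size $\tilde O(1)$. The next lemma is standard.

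**Lemma 4.** *For lists of total length $n\le k^{O(1)}$, one can construct in polynomial time circuits of size $\tilde O(n)$ for the following tasks:*

1. *For each record of one list, find a record of a second list with the same key, or report that there is none.*
2. *Count the distinct non-blank records of a list.*

*Proof.* Batcher's network [3] sorts $n$ records with $O(n\log^2n)$ comparators. For the first task, tag each record with its position and sort the two lists together by key, placing the second list first in case of ties. Sweep through the result, carrying the latest record of the second list, and then sort back by position. For the second task, sort and compare consecutive records. ∎

We also need the following weak form of the explicit dispersers of Ta-Shma, Umans, and Zuckerman.

**Lemma 5** ([18]). *There is an integer constant $c$ with the following property. Let $K\le R$ be powers of two with $R\ge4$, and let $\mu=(\log R)^c$. In time polynomial in $R$, one can construct a bipartite graph with $R$ left vertices, left degree at most $\mu$, and at most $K\mu$ right vertices, in which every set of $K$ left vertices has at least $K/\mu$ neighbors.*

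## 3 Subquadratic kernels for Maximum Minimal Vertex Cover

In this section we prove Theorem 1. We first reduce it to the construction of a system of small order. We then give a randomized and a deterministic construction.

**Remark 6.** $(G,k)$ is a yes-instance if and only if $G$ has an independent set $I$ with $|N(I)|\ge k$. Indeed, the minimal vertex covers are the sets $N(I)$ for maximal independent sets $I$, and extending an independent set can only enlarge its neighborhood.

We begin with the usual quadratic kernel.

**Reduction Rule 1.** Delete all isolated vertices. Compute a maximal independent set $B$, and let $X=V(G)\setminus B$. If $|X|\ge k$, or if some vertex has degree at least $k$, answer yes.

*Proof of safeness.* Isolated vertices belong to no minimal vertex cover. For the two positive answers, apply Remark 6 to $B$ and to a single vertex, respectively. ∎

An instance that survives the rule is called *reduced*. It satisfies $|X|<k$, it has fewer than $k^2$ edges, and every vertex of $B$ has a neighbor in $X$. The sets $X$ and $B$ play the roles of head and crown, although we need no matching between them.

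The next lemma turns a system into a graph. As in the small crowned graphs of [7], a tight budget selects one endpoint of each edge of a matching, and the edges between different pairs enforce binary clauses. The clause vertices come from the classical reduction to independent domination; see [14].

**Lemma 7.** *Given a system $(\varphi,\Gamma)$ of order $n$, one can construct in polynomial time an instance of MMVC with at most $4n$ vertices that is a yes-instance if and only if the system is satisfiable.*

*Proof.* Let $\nu$ be the number of variables. We build a graph $G'$ as follows.

- For each variable $z$, add two adjacent *literal* vertices $z,\bar z$, and two *guards* adjacent exactly to $z$ and $\bar z$.
- For each clause $\ell\vee\ell'$ of $\Gamma$, add an edge between $\bar\ell$ and $\bar\ell'$.
- For each clause of $\varphi$, add a vertex adjacent exactly to its literals.

Set $k'=|V(G')|-\nu$. Then $(G',k')$ is a yes-instance if and only if $G'$ has a maximal independent set with at most $\nu$ vertices.

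For each variable, a maximal independent set contains either one of its literals or both of its guards. If it has at most $\nu$ vertices, it therefore consists of exactly one literal per variable, and so it is a truth assignment. A truth assignment is independent if and only if it satisfies $\Gamma$. It always dominates the guards and the false literals, and it dominates all clause vertices if and only if it satisfies $\varphi$. ∎

The *signature* of an independent set $I$ is $T=I\cap X$. For an independent set $T\subseteq X$, define
$$L(T)=N(T)\cap B,\qquad Y(T)=\{x\in X : x\text{ has a neighbor in }T\cup(B\setminus L(T))\}.$$
Thus $L(T)$ is the part of $B$ that $T$ forces into the cover.

**Lemma 8.** *A reduced instance is a yes-instance if and only if some independent set $T\subseteq X$ satisfies $|L(T)|+|Y(T)|\ge k$. In that case $T$ can be chosen with $|L(T)|<2k$.*

*Proof.* The set $T\cup(B\setminus L(T))$ is independent, and it contains every independent set with signature $T$. Its neighborhood is $L(T)\cup Y(T)$. The equivalence now follows from Remark 6.

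If $|L(T)|\ge k$, replace $T$ by an inclusion-wise minimal subset with this property. All degrees are less than $k$, so this subset satisfies $k\le|L(T)|<2k$. ∎

We now evaluate a signature without giving a variable to each vertex of $B$. The cells below come from two-level hashing, as in Fredman, Komlós, and Szemerédi [13]. They are used in two ways: disjoint cells that meet $L(T)$ bound $|L(T)|$ from below, and cells that miss $L(T)$ certify membership in $Y(T)$.

**Lemma 9.** *Given a reduced instance, one can construct in randomized polynomial time a system of order $O(k\log^2k)$ with the following properties. For a no-instance, it is always unsatisfiable. For a yes-instance, it is satisfiable with probability at least $3/4$.*

*Proof.* Let $\lambda=\lceil\log k\rceil$. Let $m$ and $s$ be the least powers of two with $m\ge k/\lambda$ and $s\ge(18\lambda)^2$.

Place each vertex of $B$ in one of $m$ *buckets*, uniformly and independently. For each bucket $\beta$ and each *round* $j\in\{1,\dots,\lambda+4\}$, color the vertices of $\beta$ uniformly and independently with $s$ colors. The $s$ color classes are the *cells* of $(\beta,j)$. There are $m(\lambda+4)s=O(k\log^2k)$ cells in total.

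We use variables $t_x,d_x$ for each $x\in X$, variables $p_C,f_C$ for each cell $C$, and a variable $r_{\beta,j}$ for each bucket and round. The set $\Gamma$ consists of the clauses

- $\neg t_x\vee\neg t_y$ for each edge $xy$ of $G[X]$;
- $\neg f_C\vee\neg t_x$ whenever $x$ has a neighbor in $C$;
- $\neg p_C\vee r_{\beta,j}$ for each cell $C$ of $(\beta,j)$;
- $\neg r_{\beta,j}\vee\neg r_{\beta,j'}$ for $j\ne j'$.

The formula $\varphi$ contains, for each cell $C$ and each $x\in X$, the clauses
$$\neg p_C\vee\bigvee_{y\in N(C)}t_y \qquad\text{and}\qquad \neg d_x\vee\bigvee_{y\in N(x)\cap X}t_y\ \vee\bigvee_{C'\,:\,C'\cap N(x)\neq\emptyset}f_{C'} .$$
It also encodes a circuit which checks that at least $k$ of the variables $p_C$ and $d_x$ are true. The order of the system is $O(k\log^2k)$.

Suppose that the system is satisfied, and let $T=\{x:t_x\text{ is true}\}$. This set is independent. The cells with $p_C$ true come from a single round of each bucket, so they are pairwise disjoint. Each of them meets $L(T)$, so there are at most $|L(T)|$ of them.

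If $f_C$ is true, then $C$ misses $L(T)$. Hence every $x$ with $d_x$ true belongs to $Y(T)$. It follows that $|L(T)|+|Y(T)|\ge k$, and the input is a yes-instance by Lemma 8.

Conversely, suppose that the input is a yes-instance. Before the random choices are made, fix $T$ as in Lemma 8, with $|L(T)|<2k$. For each $x\in Y(T)$ with no neighbor in $T$, fix a neighbor $b_x\in B\setminus L(T)$. Let $Z$ consist of $L(T)$ and the vertices $b_x$, so that $|Z|<3k$. A round of a bucket is *good* if it gives distinct colors to the vertices of $Z$ in that bucket.

**Claim.** *With probability at least $3/4$, every bucket has a good round.*

*Proof of the claim.* The number of vertices of $Z$ in a given bucket has mean at most $3\lambda$. A sum of independent indicators is at least $t$ with probability at most $2^{-t}$ whenever $t$ is at least six times its mean [16, Theorem 4.4]. So this number exceeds $18\lambda$ with probability at most $k^{-18}$.

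If it does not exceed $18\lambda$, each round independently fails to be good with probability at most $\binom{18\lambda}{2}/s<1/2$. All rounds then fail with probability at most $2^{-\lambda-4}\le1/(16k)$. Since $m\le2k$, the total failure probability is at most $2k^{-17}+1/8<1/4$. ◁

Choose one good round for each bucket, and let $r_{\beta,j}$ be true exactly for the chosen rounds. Set the other variables as follows:

- $t_x$ is true if and only if $x\in T$;
- $d_x$ is true if and only if $x\in Y(T)$;
- $f_C$ is true if and only if $C$ misses $L(T)$;
- $p_C$ is true if and only if $C$ belongs to a chosen round and meets $L(T)$.

Each cell of a chosen round contains at most one vertex of $Z$. Hence exactly $|L(T)|$ variables $p_C$ are true, and the counting circuit accepts. For the same reason, the chosen cell that contains $b_x$ misses $L(T)$, which satisfies the clause of $d_x$. All remaining clauses hold by the definition of the assignment. ∎

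The deterministic kernel stores its data in the clauses and retrieves only what a solution needs. A *page* is a list of records. We place each page in several *slots*, in such a way that any small set of pages can be matched into the slots. Such a placement is a replication-based batch code in the sense of Ishai et al. [15].

**Lemma 10.** *Suppose we are given $R$ pages of length $\theta$ and an integer $q$, where $R,\theta,q\le k^{O(1)}$. In polynomial time, one can construct a formula of order $\tilde O(R+q\theta)$ in which designated variables describe $\tilde O(q)$ lists of length $\theta$, called slots, such that:*

1. *In every satisfying assignment, each slot is either entirely blank or equal to one of the pages.*
2. *For every set of at most $q$ pages, there is a satisfying assignment in which each of them is equal to some slot.*

*Proof.* By adding blank pages, we may assume that $R\ge4$ is a power of two. We may also assume $q\le R$.

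For each power of two $K\le q$, take the graph of Lemma 5 with the pages as left vertices, and replace each right vertex by $2\mu$ copies. The slots are all these copies, over all values of $K$. There are at most $4q\mu^2$ slots, and each page is adjacent to $\tilde O(1)$ of them.

Consider a set of $h$ pages with $1\le h\le q$, and choose $K$ with $K\le h<2K$. This set has at least $2K>h$ adjacent slots. By Hall's theorem, every set of at most $q$ pages is saturated by a matching.

Make one further blank page adjacent to every slot. For each adjacent pair of a page $P$ and a slot $\sigma$, introduce a variable $a_{P,\sigma}$. For each slot, use a counting circuit to require that exactly one of its variables $a_{P,\sigma}$ is true. These constraints have total order $\tilde O(R+q)$.

Let $z_{\sigma,j}$ be the variable for the $j$-th bit of slot $\sigma$. Add the two clauses
$$\neg z_{\sigma,j}\vee\bigvee_{P\,:\,P[j]=1}a_{P,\sigma} \qquad\text{and}\qquad z_{\sigma,j}\vee\bigvee_{P\,:\,P[j]=0}a_{P,\sigma},$$
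where $P$ ranges over the pages adjacent to $\sigma$. There are $\tilde O(q\theta)$ such variables and clauses.

If $a_{P,\sigma}$ is the true variable of $\sigma$, these two clauses hold exactly when $z_{\sigma,j}=P[j]$. This proves the first property. For the second, select pages along a saturating matching, and select the blank page in all other slots. ∎

**Lemma 11.** *Given a reduced instance, one can construct in deterministic polynomial time a system of order $\tilde O(k^{3/2})$ that is satisfiable if and only if the input is a yes-instance.*

*Proof.* Let $\theta=\lceil\sqrt k\rceil$. A vertex of $B$ is *light* if its degree is at most $\theta$. Let $V_0$ consist of $X$ and the vertices of $B$ that are not light. Since $G$ has fewer than $k^2$ edges, $|V_0|\le k+k^{3/2}$.

Process the light vertices one at a time. For a light vertex $b$, write the records $(b,x)$ for all $x\in N(b)$ on the current page. Start a new page once the current one holds at least $\theta$ records. This produces at most $k^{3/2}+1$ pages, which we pad to length $2\theta$. All edges at a light vertex lie on the same page.

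Apply Lemma 10 with $q=k$, and let $E^*$ be the concatenation of the slots. This list has length $\tilde O(k^{3/2})$.

Introduce variables $i_v,d_v$ for $v\in V_0$, variables $e_x$ for $x\in X$, and variables describing two lists $I^*,D^*$ of length $k$. Let $\Gamma$ contain $\neg i_u\vee\neg i_v$ for each edge $uv$ of $G[V_0]$.

The formula $\varphi$ contains the formula of Lemma 10. For each $v\in V_0$, it also contains the clause
$$\neg d_v\vee e_v\vee\bigvee_{u\in N(v)\cap V_0}i_u, \tag{1}$$
where $e_v$ is omitted if $v\notin X$. Finally, it encodes a circuit that checks the following conditions.

- **(a)** Every $b\in I^*$ occurs in some record $(b,x)$ of $E^*$, and $i_x$ is false for all such records.
- **(b)** Every $b\in D^*$ occurs in some record $(b,x)$ of $E^*$ with $i_x$ true.
- **(c)** Every $x$ with $e_x$ true occurs in some record $(b,x)$ of $E^*$ with $b\in I^*$.
- **(d)** The number of true variables $d_v$, plus the number of distinct entries of $D^*$, is at least $k$.

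To build the circuit, first use Lemma 4 to annotate each record $(b,x)$ of $E^*$ with $i_x$ and with whether $b\in I^*$. Each condition then takes a constant number of further look-ups and counts. The system therefore has order $\tilde O(k^{3/2})$.

Suppose that the system is satisfied, and let $I=\{v:i_v\text{ is true}\}\cup I^*$. By (a), each $b\in I^*$ is a light vertex whose page is in a slot. So all edges at $b$ occur in $E^*$, and none of them leads to $I$. Together with $\Gamma$, this shows that $I$ is independent.

By (1) and (c), each $v$ with $d_v$ true has a neighbor in $I$. By (b), the entries of $D^*$ are light vertices with a neighbor in $I$, and in particular they lie outside $V_0$. Condition (d) now gives $|N(I)|\ge k$.

Conversely, take an independent set with at least $k$ neighbors, and let $W$ consist of exactly $k$ of them. For each $v\in W$, choose a neighbor $\pi(v)$ in the independent set, and put $I=\pi(W)$. If $v\in B$, then $\pi(v)\in X$. So at most one of $v$ and $\pi(v)$ is light, and $I\cup W$ contains at most $k$ light vertices. By Lemma 10, we can place all of their pages in slots.

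Let $I^*$ and $D^*$ list the light vertices of $I$ and of $W$, respectively. Let $i_v$ and $d_v$ indicate membership in $I$ and in $W$. Let $e_x$ be true exactly when $x\in W$ and $\pi(x)$ is light. This assignment satisfies $\Gamma$, the clauses (1), and conditions (a)–(d). ∎

Applying Reduction Rule 1, then Lemma 9 or Lemma 11, and finally Lemma 7, we obtain our first result.

**Theorem 1.** *MMVC admits a randomized kernel with $O(k\log^2k)$ vertices and a deterministic kernel with $\tilde O(k^{3/2})$ vertices.*

For completeness, we record the limits on further improvement. The second item explains why our gain is in vertices and not in bits.

**Proposition 12.** *Let $\varepsilon>0$.*

1. *Unless $\mathsf{NP}=\mathsf{RP}$, MMVC has no randomized kernel with $O(k^{1-\varepsilon})$ vertices.*
2. *Unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, MMVC has no deterministic kernel with $O(k^{2-\varepsilon})$ bits.*

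*Proof.* Take a graph with $n$ vertices and independence number $\alpha$, and attach two pendant vertices to each vertex. A maximal independent set of the new graph consists of an independent set $J$ of the old graph and the pendant vertices of all old vertices outside $J$. Its size is $2n-|J|$. The largest minimal vertex cover therefore has size $n+\alpha\le2n$.

This shows that MMVC is NP-hard. It also proves the second item, because instances of Vertex Cover on $n$ vertices cannot be compressed to $O(n^{2-\varepsilon})$ bits unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$ [10].

For the first item, note that an instance with $k>n$ can be rejected. Such a kernel would thus reduce $n$ to $O(n^{1-\varepsilon})$, and $O(\log\log n)$ applications would leave an instance of constant size. A yes-instance survives all of them with probability $1/\log^{O(1)}n$. Repeating the process gives an $\mathsf{RP}$ algorithm. ∎

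## 4 Rooted Maximum Leaf Out-Branching

Throughout this section, $(D,r,k)$ is an instance of RMLO. A vertex is *ordinary* if it is not $r$, it has exactly two in-neighbors, and both of them are also its out-neighbors. All other vertices are *special*.

We start from the instances produced by the quadratic kernel. The following statement collects the properties that we need.

**Lemma 13** (Daligault and Thomassé [9]). *In polynomial time, one can either solve an instance of RMLO, or compute an equivalent instance with parameter at most $k$ in which:*

1. *there are $O(k^2)$ vertices, all reachable from the root;*
2. *every vertex has in-degree at most $k$;*
3. *there are $O(k)$ special vertices.*

From now on we assume that $D$ has these properties, and we let $S$ be its set of special vertices.

**Observation 14.** *The ordinary vertices can be partitioned into paths $P=v_1\dots v_p$, each with two special ends $v_0$ and $v_{p+1}$ (possibly equal), such that the in-neighbors of $v_i$ are $v_{i-1}$ and $v_{i+1}$ for $1\le i\le p$. Moreover, in every out-branching each path $P$ has a cut $c_P\in\{0,\dots,p\}$ such that the parent of $v_i$ is $v_{i-1}$ for $i\le c_P$, and is $v_{i+1}$ for $i>c_P$.*

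*Proof.* Every arc between ordinary vertices has its reverse in $D$, and each ordinary vertex has two in-neighbors. So the ordinary vertices induce a disjoint union of bidirected paths and cycles. No arc would enter such a cycle from outside, which contradicts reachability. This proves the first statement.

If $i<p$ and the parent of $v_i$ is $v_{i+1}$, then the parent of $v_{i+1}$ cannot be $v_i$. It must therefore be $v_{i+2}$, and the second statement follows. ∎

**Reduction Rule 2.** If there are at least $k+|S|$ paths, answer yes.

*Proof of safeness.* Take any out-branching. Fewer than $|S|$ paths contain the parent of a special vertex. In every other path, all children of its vertices lie in the path itself, so a deepest vertex of the path is a leaf. ∎

We may thus assume that there are $O(k)$ paths. Here the *signature* of an out-branching consists of the cuts $c_P$ and of the parents $\pi(v)$ of the special vertices $v\ne r$. It has $O(k)$ entries, and by Observation 14 it determines the whole out-branching.

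**Lemma 15.** *One can construct in deterministic polynomial time a formula of order $\tilde O(k^{3/2})$ that is satisfiable if and only if $(D,r,k)$ is a yes-instance.*

*Proof.* Name each ordinary vertex by its path and its position on that path, which takes $O(\log k)$ bits. There are $O(k^2)$ arcs with a special head. Write them on $O(k^{3/2})$ pages of length $\lceil\sqrt k\rceil$, and apply Lemma 10 with $q=|S|$.

Further variables describe a cut $c_P$ for each path, a name $\pi(v)$ for each $v\in S\setminus\{r\}$, and a *rank* $\rho(v)\in\{1,\dots,|S|\}$ for each $v\in S$. From these values we derive the following objects.

- The *anchor* of a special vertex is the vertex itself. The anchor of the vertex $v_i$ of a path $P$ is $v_0$ if $i\le c_P$, and $v_{p+1}$ otherwise.
- The *candidates* are the special vertices and, for each path $P$, the vertex $v_{c_P}$ if $c_P\ge1$ and the vertex $v_{c_P+1}$ if $c_P<p$.
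- The *used* vertices are the vertices $\pi(v)$ and, for each path $P$, the end $v_0$ if $c_P\ge1$ and the end $v_{p+1}$ if $c_P<p$.

The formula encodes a circuit that checks the following conditions.

- **(a)** Each cut lies in its range, and each pair $(\pi(v),v)$ occurs in a slot.
- **(b)** For each $v\in S\setminus\{r\}$, the anchor of $\pi(v)$ has smaller rank than $v$.
- **(c)** At least $k$ candidates are not used.

The lengths and the ends of the paths form a list of length $O(k)$, which we hard-wire into the circuit. By Lemma 4, conditions (b) and (c) take $\tilde O(k)$ gates, and condition (a) takes $\tilde O(k^{3/2})$ gates. The order is therefore as claimed.

Suppose that the formula is satisfied. By (a), the cuts and $\pi$ assign an in-neighbor as parent to every vertex other than $r$. Following parents from any vertex leads to its anchor. By (b), it then passes through special vertices of strictly decreasing rank, so it ends at $r$. We thus have an out-branching.

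An ordinary vertex that is not a candidate has a child on its own path. A candidate has a child exactly when it is used. Hence the leaves are exactly the unused candidates, and by (c) there are at least $k$ of them.

Conversely, take an out-branching with at least $k$ leaves, and use its signature. Rank the special vertices by nondecreasing depth. Place in slots the at most $|S|$ pages that contain the arcs $(\pi(v),v)$. Then (a) holds. Condition (b) holds because the anchor of $\pi(v)$ is a proper ancestor of $v$. Condition (c) follows from the description of the leaves above. ∎

It remains to return to RMLO. Once more, a tight budget selects one vertex from each pair of literals.

**Lemma 16.** *Given a formula of order $n$ with at least one variable, one can construct in polynomial time an instance of RMLO with at most $3n+1$ vertices that is a yes-instance if and only if the formula is satisfiable.*

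*Proof.* Suppose that the formula has $\nu$ variables and $m$ clauses. Create a root with arcs to $2\nu$ literal vertices. For each variable, add a guard with arcs from its two literals. For each clause, add a vertex with arcs from its literals. Set $k'=2\nu+m$.

In any out-branching, the $\nu+m$ guards and clause vertices are leaves, and the root is not. Each guard forces at least one literal of its variable to have a child. So an out-branching has at least $k'$ leaves if and only if exactly one literal of each variable has a child. These literals include the parent of every clause vertex, so they form a satisfying assignment.

Conversely, given a satisfying assignment, attach every guard and every clause vertex to a true literal. The resulting out-branching has $k'$ leaves. ∎

Combining Lemma 13, Reduction Rule 2, and Lemmas 15 and 16 gives our second result.

**Theorem 2.** *RMLO admits a deterministic kernel with $\tilde O(k^{3/2})$ vertices.*

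## 5 Final remarks

We have shown that the quadratic bounds on the number of vertices for MMVC and RMLO are not optimal. For MMVC, the optimal exponent for randomized kernels is one unless $\mathsf{NP}=\mathsf{RP}$. Together with [2], this separates lop-kernels from unrestricted kernels on the problem that motivated their definition, assuming $\mathsf{P}\ne\mathsf{NP}$.

Several questions remain. We do not know whether MMVC has a deterministic kernel with $\tilde O(k)$ vertices, or any kernel with $O(k)$ vertices. Our kernels increase the parameter, and it would be interesting to know whether this is necessary. For RMLO, the existence of a linear kernel is still open. The exponent $3/2$ comes from reading $k$ records out of $k^2$, which balances the number of pages against the total length of the slots, so a better bound seems to require more structure. Finally, the cubic kernel for Maximum Minimal Feedback Vertex Set is also essentially optimal among lop-kernels [2], which makes it a natural next candidate for these methods.
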